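\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Tea}{T_{\vep,\alpha}}
\newcommand{\Gea}{G_{\vep,\alpha}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title[Dissipation time of toral automorphisms]
{Noise induced dissipation in toral automorphisms: an elementary proof}
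\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider automorphisms of the $d$-dimensional torus perturbed by Gaussian or
$\alpha$-stable noise of level $\vep$. Fannjiang and Wo{\l}owski proved that
the dissipation time is of order $1/\vep$ for nonergodic automorphisms and of
order $\ln(1/\vep)$ for ergodic ones. For diagonalizable automorphisms they
expressed the constant through the minimal dimensionally averaged entropy,
using Schmidt's subspace theorem and van der Waerden's theorem.

We give a short, self-contained proof, whose main step is the evaluation of one
triangular determinant. It treats irreducible, reducible and non-diagonalizable
matrices alike. It shows that the same constant holds for every ergodic
automorphism, a question they left open, and it determines the dissipation time
of such a map up to a bounded error.
\end{abstract}

\maketitle

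\section{Introduction}
\label{sI}

A measure-preserving map leaves the $L^2$ norm of a density unchanged, however
thoroughly it stirs it. Once a little noise is added, the density relaxes
irreversibly to equilibrium. How soon this happens depends on the map, because
stirring carries fluctuations to the fine scales on which noise is effective.
The dissipation time \cite{FW,FNW} measures this effect, and toral
automorphisms are the basic examples for which it can be computed.

Let $F$ be an automorphism of $\IT^d=\IR^d/\IZ^d$, that is, an integer matrix
of determinant $\pm1$. Its Koopman operator $U_Ff=f\circ F$ acts on the space
$L^2_0(\IT^d)$ of functions with zero mean. This space has the orthonormal
basis $\bfe_{\bk}(\bx)=e^{2\pi i\bk\cdot\bx}$, $0\ne\bk\in\IZ^d$. For a fixed
$\alpha\in(0,1]$ and a noise level $\vep>0$, the noise operator and the noisy
evolution are
\[
\Gea\bfe_{\bk}=e^{-\vep|\bk|^{2\alpha}}\bfe_{\bk},\qquad \Tea=\Gea U_F,
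\]
and the dissipation time is
\[
n_{diss}=\min\{n\ge1:\|\Tea^n\|<1/e\}.
\]
Throughout, $|\cdot|$ is the Euclidean norm on $\IC^d$ and $\|\cdot\|$ is the
operator norm. We write $a\asymp b$ if $a/b$ stays between two positive
constants, for all $n\ge1$ or for all small $\vep$ as the case may be.
Constants may depend on $F$ and $\alpha$.

The main result of Fannjiang and Wo{\l}owski \cite[Theorems 2 and 3]{FW} is
that $n_{diss}\asymp1/\vep$ if $F$ is not ergodic, that
$n_{diss}\asymp\ln(1/\vep)$ if $F$ is ergodic, and that for ergodic
diagonalizable $F$
\begin{equation}
\label{rate}
R_{diss}:=\lim_{\vep\to0}\frac{n_{diss}}{\ln(1/\vep)}
=\frac1{2\alpha\hat h(F)}.
\end{equation}
Here $\hat h(F)$ is the least entropy per dimension of an irreducible block of
$F$. For non-diagonalizable $F$ they bounded $R_{diss}$ below by the right side
of \eqref{rate} and above by a possibly larger constant. They left open whether
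the two bounds can be made to agree (see also \cite[Chapter 1]{W}), and we know
of no later answer. The purpose of this paper is to prove their result simply.
The proof gives \eqref{rate} for every ergodic $F$, together with the next term
of the asymptotics (Theorem \ref{main}).

The difficulty lies in bounding $\sum_{l=1}^n|A^l\bk|^{2\alpha}$ from below,
uniformly in $0\ne\bk\in\IZ^d$, where $A$ is the transpose of $F$. In \cite{FW}
the matrix is first split into rational canonical blocks. On an irreducible
block, Schmidt's subspace theorem controls the product of the eigenvector
coordinates of $\bk$ outside finitely many subspaces, and van der Waerden's
theorem moves the minimizer out of those subspaces. The other blocks require a
separate argument with the Jordan form. Feng and Iyer \cite[Section 4]{FI} later
controlled the same product by means of algebraic number fields. Theirs is the
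simplest proof of the sharp exponent known to us, and it assumes that the
characteristic polynomial is irreducible. A third route, followed by Lind
\cite{Li} and recently by Shchetka \cite{Sh}, uses Katznelson's Diophantine
lemma \cite{Ka}. It covers all ergodic matrices but in general loses the
sharp exponent.

Our method is to work with the minimal polynomial of the \emph{vector} $\bk$
instead of decomposing the matrix. If its roots are $\lam_1,\dots,\lam_r$, then
\[
|\lam_1|^{l_1}\cdots|\lam_r|^{l_r}\le C\,|A^{l_1}\bk|\cdots|A^{l_r}\bk|
\qquad\text{for all }l_1,\dots,l_r\ge0,
\]
because the left side is the ratio of two determinants, of which the denominator
is a nonzero integer (Lemma \ref{key}). Summing over the exponents gives the
lower bound. This uses no eigenvectors, canonical forms, number fields or
Diophantine approximation, and there are no cases to distinguish.

The ingredients have antecedents. Comparing a nonzero integer with an analytic
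estimate of it is Liouville's principle, which also underlies \cite{Ka,FI}. For
irreducible $A$ our integer determinant is a constant multiple of the product
considered in \cite{FW,FI}. The triangular basis in Lemma \ref{key} is that of
Newton interpolation, familiar for matrices from Putzer's method \cite{Pu}. The
matching upper bound is the argument of \cite{FW} based on Minkowski's theorem,
with a more careful choice of the box.

The paper is organized as follows. Section \ref{sD} reduces the dissipation
time to an arithmetic minimization problem and states the main theorem. Section
\ref{sA} solves that problem and proves the theorem. Section \ref{sC} applies
the solution to coarse-grained states. Two textbook facts are proved in
Appendix \ref{aP}.

\section{Dissipation time}
\label{sD}

\subsection{Computing the dissipation time}

We begin with the reduction made in \cite{FW}. Since
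$U_F\bfe_{\bk}=\bfe_{A\bk}$, we have
\[
\Tea^n\bfe_{\bk}
=\exp\Big(-\vep\sum_{l=1}^n|A^l\bk|^{2\alpha}\Big)\bfe_{A^n\bk}.
\]
The matrix $A^n$ permutes the nonzero integer vectors, so the norm of $\Tea^n$
is the largest of these weights:
\begin{equation}
\label{norm}
\|\Tea^n\|=e^{-\vep M_n},\qquad
M_n:=\min_{0\ne\bk\in\IZ^d}\sum_{l=1}^n|A^l\bk|^{2\alpha}.
\end{equation}
The minimum exists because the sum tends to infinity with $|\bk|$. Each term is
at least $1$, so $M_n\ge n$. Thus $n_{diss}$ is finite and
\begin{equation}
\label{first}
n_{diss}=\min\{n\ge1:M_n>1/\vep\}.
\end{equation}

\subsection{The asymptotics for toral automorphisms}

We use the classical criterion for ergodicity \cite{Ha} in the following form
(see Appendix \ref{aP}).

\begin{prop}
\label{erg}
$F$ is ergodic if and only if no nonzero $\bk\in\IZ^d$ has a finite orbit under
$A$.
\end{prop}

Let $\cP$ be the set of monic irreducible factors over $\IQ$ of the
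characteristic polynomial of $F$, which is also that of $A$. For $p\in\cP$ with
roots $\lam_1,\dots,\lam_r$ put
\[
\hat h(p)=\frac1r\sum_{j=1}^r\ln\max\{1,|\lam_j|\},\qquad
\theta(p)=\frac1r\,\#\{j:|\lam_j|=1\},
\]
and define
\[
\hat h(F)=\min_{p\in\cP}\hat h(p),\qquad
\theta(F)=\min\{\theta(p):p\in\cP,\ \hat h(p)=\hat h(F)\}.
\]
By the entropy formula \cite{Yu}, $\hat h(F)$ is the minimal dimensionally
averaged entropy of \cite{FW}. The number $\theta(F)$ lies in $[0,1]$ and
vanishes when $F$ is hyperbolic.

\begin{thm}
\label{main}
Let $F$ be any toral automorphism.

i) If $F$ is not ergodic, then $n_{diss}\asymp1/\vep$.

ii) If $F$ is ergodic, then $\hat h(F)>0$ and, as $\vep\to0$,
\[
n_{diss}=\frac{\ln(1/\vep)-\theta(F)\ln\ln(1/\vep)}{2\alpha\hat h(F)}+O(1).
\]
\end{thm}

The proof is given in Section \ref{sAT}. The two cases are exhaustive and their
conclusions exclude each other, so we obtain the following statement. It
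contains Theorems 2 and 3 of \cite{FW}, and shows that the constant
$\tilde h(F)$ appearing there can always be taken equal to $\hat h(F)$.

\begin{cor}
The dissipation time is of order $1/\vep$ if and only if $F$ is not ergodic,
and of order $\ln(1/\vep)$ if and only if $F$ is ergodic. In the latter case
the limit $R_{diss}$ exists and equals $1/(2\alpha\hat h(F))$, whether or not
$F$ is diagonalizable.
\end{cor}

\section{The arithmetic minimization problem}
\label{sA}

It costs nothing to replace $\{1,\dots,n\}$ by an arbitrary finite nonempty set
$I$ of nonnegative integers. For a vector $\bk$ and a complex number
$\lam\ne0$ write
\[
S_I(\bk)=\sum_{l\in I}|A^l\bk|^{2\alpha},\qquad
s_I(\lam)=\sum_{l\in I}|\lam|^{2\alpha l}.
\]
For a polynomial $q$ with nonzero roots $\lam_1,\dots,\lam_r$, listed with
multiplicity, let
\[
g_I(q)=\big(s_I(\lam_1)\cdots s_I(\lam_r)\big)^{1/r}.
\]

\begin{thm}
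\label{art}
There is a constant $C$, depending only on $A$ and $\alpha$, such that for
every $I$
\[
(2\|A\|)^{-\alpha(d-1)}\min_{p\in\cP}g_I(p)
\le\min_{0\ne\bk\in\IZ^d}S_I(\bk)\le C\min_{p\in\cP}g_I(p).
\]
\end{thm}

The proof uses two standard tools.

\medskip
\noindent\textbf{I. Hadamard's inequality.}
{\em The modulus of the determinant of a complex square matrix is at most the
product of the Euclidean lengths of its columns.}

\medskip
\noindent\textbf{II. Minkowski's theorem on linear forms.}
{\em Let $L_1,\dots,L_r$ be linear forms in $r$ variables, linearly independent
over $\IC$, which are real or come in complex conjugate pairs. There is a
constant $D$, depending only on the forms, with the following property. If
$a_1,\dots,a_r>0$ have product $1$, and $a_i=a_j$ whenever $L_i=\bar L_j$, then
some nonzero $\bc\in\IZ^r$ satisfies $|L_j(\bc)|\le Da_j$ for all $j$.}

\medskip
The second is a form of the pigeonhole principle, and its proof is recalled in
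Appendix \ref{aP}.

\subsection{Algebraic structure of an integer orbit}

The \emph{minimal polynomial} of a nonzero $\bk\in\IZ^d$ is the monic
$q\in\IQ[x]$ of least degree $r$ with $q(A)\bk=0$. By minimality the vectors
$\bk,A\bk,\dots,A^{r-1}\bk$ are linearly independent. By division with
remainder, $q$ divides every $f\in\IQ[x]$ with $f(A)\bk=0$. In particular it
divides the characteristic polynomial of $A$. Hence its roots are eigenvalues
of $A$, and it is a product of members of $\cP$, possibly repeated.

\begin{lem}
\label{key}
Let $0\ne\bk\in\IZ^d$ have minimal polynomial
$q(x)=(x-\lam_1)\cdots(x-\lam_r)$. Then for all integers $l_1,\dots,l_r\ge0$,
\begin{equation}
\label{keyineq}
\prod_{j=1}^r|\lam_j|^{l_j}\le(2\|A\|)^{r(r-1)/2}\prod_{j=1}^r|A^{l_j}\bk|.
\end{equation}
\end{lem}

\pf
The $d\times r$ integer matrix with columns $\bk,A\bk,\dots,A^{r-1}\bk$ has
rank $r$, so some $r$ of its rows give a nonzero minor. For
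$\bx_1,\dots,\bx_r\in\IC^d$ let $\Delta(\bx_1,\dots,\bx_r)$ be the determinant
formed from those same $r$ coordinates. Define
\[
\bv_1=\bk,\qquad \bv_{j+1}=(A-\lam_j)\bv_j\quad(1\le j\le r),
\]
so that $\bv_{r+1}=q(A)\bk=0$. Each $\bv_j$ is $A^{j-1}\bk$ plus a combination
of earlier iterates of $\bk$. Therefore
$\Delta(\bv_1,\dots,\bv_r)=\Delta(\bk,A\bk,\dots,A^{r-1}\bk)$, a nonzero
integer.

Since $A\bv_j=\lam_j\bv_j+\bv_{j+1}$, the vector $A^l\bv_j$ is $\lam_j^l\bv_j$
plus a combination of $\bv_{j+1},\dots,\bv_r$. So the vectors $A^{l_j}\bv_j$
are obtained from the $\bv_j$ by a triangular matrix with diagonal entries
$\lam_j^{l_j}$, and
\[
\Delta(A^{l_1}\bv_1,\dots,A^{l_r}\bv_r)
=\lam_1^{l_1}\cdots\lam_r^{l_r}\,\Delta(\bv_1,\dots,\bv_r).
\]
Hadamard's inequality now gives
$\prod_j|\lam_j|^{l_j}\le\prod_j|A^{l_j}\bv_j|$. Finally, as
$|\lam_i|\le\|A\|$,
\[
|A^l\bv_j|=|(A-\lam_{j-1})\cdots(A-\lam_1)A^l\bk|
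\le(2\|A\|)^{j-1}|A^l\bk|,
\]
and \eqref{keyineq} follows.
\epf

\subsection{Proof of Theorem \ref{art}}
\mbox{}

\medskip
\noindent\textbf{Upper bound.}
Fix $p\in\cP$. Being irreducible, it has distinct roots $\lam_1,\dots,\lam_r$.
The rational matrix $p(A)$ is singular, so it annihilates a nonzero
$\bk_0\in\IZ^d$, whose minimal polynomial is then $p$. Because the roots are
distinct, we can write $\bk_0=\bw_1+\dots+\bw_r$ with $\bw_j\in\IC^d$ and
$A\bw_j=\lam_j\bw_j$. Put $K=\sum_j|\bw_j|$.

For $0\ne\bc=(c_0,\dots,c_{r-1})\in\IZ^r$, the integer vector
$\bk=\sum_ic_iA^i\bk_0$ is nonzero, and
\[
A^l\bk=\sum_{j=1}^r\lam_j^lL_j(\bc)\bw_j,\qquad\text{where}\quad
L_j(\bc)=\sum_{i=0}^{r-1}c_i\lam_j^i.
\]
Thus $|A^l\bk|^{2\alpha}\le K^{2\alpha}\max_j|\lam_j^lL_j(\bc)|^{2\alpha}$.
Bounding the maximum by the sum and summing over $l\in I$, we get
\[
S_I(\bk)\le K^{2\alpha}\sum_{j=1}^rs_I(\lam_j)|L_j(\bc)|^{2\alpha}.
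\]
The forms $L_j$ have a nonzero Vandermonde determinant, and they are real or
come in conjugate pairs. The numbers
$a_j=(g_I(p)/s_I(\lam_j))^{1/(2\alpha)}$ have product $1$ and agree on
conjugate roots. Choosing $\bc$ by Minkowski's theorem, we obtain
\[
S_I(\bk)\le r(KD)^{2\alpha}g_I(p).
\]
Neither $K$ nor $D$ depends on $I$, and $\cP$ is finite, so the upper bound
follows.

\medskip
\noindent\textbf{Lower bound.}
Let $0\ne\bk\in\IZ^d$ have minimal polynomial $q$, of degree $r\le d$. Raise
\eqref{keyineq} to the power $2\alpha$ and sum over all
$(l_1,\dots,l_r)\in I^r$. Both sides factor, and the result is
\[
g_I(q)^r\le(2\|A\|)^{\alpha r(r-1)}S_I(\bk)^r.
\]
Since $\|A\|\ge1$, this gives $S_I(\bk)\ge(2\|A\|)^{-\alpha(d-1)}g_I(q)$. As
$q$ is a product of members of $\cP$, the number $g_I(q)$ is a weighted
geometric mean of the numbers $g_I(p)$, $p\in\cP$. It is therefore at least
their minimum.
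\epf

\subsection{Proof of Theorem \ref{main}}
\label{sAT}

Take $I=\{1,\dots,n\}$. The geometric sum $s_I(\lam)$ is of order
$|\lam|^{2\alpha n}$, $n$ or $1$, according as $|\lam|>1$, $|\lam|=1$ or
$0<|\lam|<1$. Hence $g_I(p)\asymp n^{\theta(p)}e^{2\alpha\hat h(p)n}$ for each
$p\in\cP$, and Theorem \ref{art} yields
\begin{equation}
\label{Mn}
M_n\asymp n^{\theta(F)}e^{2\alpha\hat h(F)n}.
\end{equation}
This contains \cite[Theorem 4]{FW}, with no loss in the exponent of the lower
bound.

Write $N=n_{diss}$. By \eqref{first}, $N\to\infty$ as $\vep\to0$, and
$M_{N-1}\le1/\vep<M_N$ for small $\vep$. By \eqref{Mn},
$M_{N-1}\asymp M_N$. Therefore
\begin{equation}
\label{balance}
M_N\asymp1/\vep.
\end{equation}

i) If $F$ is not ergodic, some nonzero integer vector has a finite orbit, so
$n\le M_n\le Cn$. Then \eqref{balance} says that $N\asymp1/\vep$.

ii) Let $F$ be ergodic, and suppose that $\hat h(F)=0$. Then $M_n\le Cn$ by
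\eqref{Mn}. For a minimizing $\bk$, at least half of the vectors
$A\bk,\dots,A^n\bk$ thus lie in the fixed finite set
$\{\bx\in\IZ^d:|\bx|^{2\alpha}\le2C\}$. For large $n$ two of them coincide,
contrary to Proposition \ref{erg}. Hence $\hat h(F)>0$.

Taking logarithms in \eqref{Mn} and \eqref{balance} gives
\[
\ln(1/\vep)=2\alpha\hat h(F)N+\theta(F)\ln N+O(1).
\]
It follows that $N\asymp\ln(1/\vep)$, so $\ln N=\ln\ln(1/\vep)+O(1)$.
Substituting this into the last display completes the proof.
\epf

\section{Decay time of coarse-grained states}
\label{sC}

Suppose, as in \cite[Section 5]{FW}, that noise acts only on the initial and
final states, and let
\[
\hat n_{diss}=\min\{n\ge1:\|\Gea U_F^n\Gea\|<1/e\}.
\]
It is shown there that for ergodic $F$ this time obeys the same leading-order
estimates as $n_{diss}$. Theorem \ref{art} also gives the difference between
the two.

\begin{cor}
If $F$ is ergodic, then
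\[
\hat n_{diss}=\frac{\ln(1/\vep)}{2\alpha\hat h(F)}+O(1).
\]
In particular, $\hat n_{diss}-n_{diss}$ stays bounded if and only if
$\theta(F)=0$.
\end{cor}

\pf
As in \eqref{norm}, $\|\Gea U_F^n\Gea\|=\exp(-\vep\min_{\bk\ne0}S_I(\bk))$, now
with $I=\{0,n\}$. Here
$s_I(\lam)=1+|\lam|^{2\alpha n}\asymp\max\{1,|\lam|\}^{2\alpha n}$. By Theorem
\ref{art} the minimum is of order $e^{2\alpha\hat h(F)n}$. The argument for
\eqref{balance} then gives $e^{2\alpha\hat h(F)\hat n_{diss}}\asymp1/\vep$.
\epf

\begin{rem}
\rm
Ergodic automorphisms with $\theta(F)>0$ exist. Let $F$ be the companion matrix
of
\[
x^4-x^3-x^2-x+1=(x^2-y_+x+1)(x^2-y_-x+1),\qquad
y_\pm=\tfrac12(1\pm\sqrt{13}).
\]
The roots are two irrational real numbers $\lam>1$ and $1/\lam$, and a nonreal
pair on the unit circle. The displayed factorization is the only one into monic
real quadratics, so the polynomial is irreducible over $\IQ$. Thus
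$\hat h(F)=\frac14\ln\lam$ and $\theta(F)=\frac12$. By \eqref{Mn}, $M_n$ grows
exponentially, so $A$ has no finite nonzero integer orbit and $F$ is ergodic.
For this map
\[
\hat n_{diss}-n_{diss}=\frac{\ln\ln(1/\vep)}{\alpha\ln\lam}+O(1).
\]
\end{rem}

\appendix
\section{Proofs of two elementary facts}
\label{aP}

\noindent\textbf{Proof of Proposition \ref{erg}.}
The map $F$ fails to be ergodic exactly when $U_Ff=f$ for some nonzero
$f\in L^2_0(\IT^d)$. This equation says that the Fourier coefficients of $f$
are constant along the orbits of $A$. Being square summable, they then vanish
on every infinite orbit. Conversely, a finite orbit
$O\subset\IZ^d\setminus\{0\}$ gives the invariant function
$\sum_{\bk\in O}\bfe_{\bk}$.
\epf

\noindent\textbf{Proof of Minkowski's theorem on linear forms.}
We follow Blichfeldt \cite{Bl}. Replace each conjugate pair of forms by the
real and imaginary parts of one of its members. This produces independent real
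forms $L_1',\dots,L_r'$. Define $t>0$ by $t^r=|\det(L_1',\dots,L_r')|$. The
parallelepiped
\[
\{\bx\in\IR^r:|L_j'(\bx)|\le ta_j\text{ for all }j\}
\]
has volume $2^r>1$, so it does not project injectively to $\IR^r/\IZ^r$. Two of
its points therefore differ by a nonzero $\bc\in\IZ^r$. Then
$|L_j'(\bc)|\le2ta_j$, and hence $|L_j(\bc)|\le4ta_j$, for all $j$. We may take
$D=4t$.
\epf

\end{document}
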